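\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\supp}{\operatorname{Supp}}

\title{On Separators of the Facet Graphs of Simple Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Newman and Rabinovich proved that the facet graph of a simple $d$-cycle is $(d+1)$-connected, and that
deleting $s$ of its vertices leaves at most $s$ components. We prove a common strengthening of the two
results. Over any field, deleting $s>d$ vertices leaves $O\big(\sqrt{s(s-d)\,t/d}\,\big)$ components, where
$t$ is the least integer in $[1,d]$ with $(ed/t)^t\ge s$, or $t=d$ if there is none. In characteristic~$2$
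this is optimal up to an absolute constant, for all $d\ge2$ and $s>d$. For $s\le 3d/2$ the exact answer is
found over every field: the cost of $m\ge2$ components is $d+1+\binom{m-1}{2}$ deletions. We also obtain a
sharper bound for orientable pseudomanifolds, and construct simple cycles whose connectivity is linear in the
number of vertices.
\end{abstract}

\section{Introduction}
By Balinski's Theorem~\cite{balin}, the graph of a $(d+1)$-polytope survives the deletion of any $d$ vertices
in one piece. Klee~\cite{klee} made this the first case of a more complete statement, by finding the largest
number of pieces that the deletion of $s$ vertices can produce. In high dimension this number is much larger
than $s$. Recently, Pineda-Villavicencio~\cite{pineda} showed that its ratio to $s$ is unbounded even for
simplicial polytopes of prescribed high connectivity.

Facet graphs of simplicial cycles are harder to break. The central theorem of Newman and
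Rabinovich~\cite[Theorem~4.1]{NR} says that the facet graph of a simple $d$-cycle is $(d+1)$-connected.
Another proof for pseudomanifolds is in~\cite{BN}, and an analogue for uniquely balanced polyhedral complexes
is due to Lee~\cite{lee}. Newman and Rabinovich also took up Klee's question in this setting. Let $M(d,s)$ be
the largest number of components left after deleting at most $s$ vertices from the facet graph of a simple
$d$-cycle. Their Theorems~4.1 and~5.3 read
\[
M(d,s)=1\quad\text{for } s\le d,\qquad\qquad M(d,s)\le s\quad\text{for } s>d .
\]
The cross-polytope attains the second bound at $s=2^d$. We know of no earlier improvement of it for smaller $s$.

Here we determine how $M(d,s)$ grows between these two extremes. Let $t=t(d,s)$ be the least integer in $[1,d]$
with $(ed/t)^t\ge s$, and let $t=d$ if there is none. Thus $t$ is bounded when $s$ is polynomial in $d$, and
is of order $d$ when $s$ is exponential in $d$. We prove that for every field, every $d\ge2$ and every $s>d$,
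\begin{equation}\label{eq:main}
M(d,s)=O\left(\sqrt{s(s-d)\,t/d}\,\right)
\end{equation}
with an absolute constant. In particular, $\Omega(s)$ components require $s\ge2^{\Omega(d)}$. For $d<s\le3d/2$
we get the exact value
\[
M(d,s)=\max\Big\{m:\ d+1+\binom{m-1}{2}\le s\Big\}.
\]
The threshold $d+1$ for $m=2$ is the connectivity theorem of~\cite{NR}. The bound~\eqref{eq:main} is tight for
all $d$ and $s$ in characteristic $2$. Over the other fields we prove it tight for $s\le d^{O(1)}$ and for
$s\ge2^d$; in between, a gap of $O(\sqrt t)$ remains.

Section~\ref{sec:tools} prepares the tools. The main one is an isoperimetric inequality for small cycles, which
allows a typical component to be represented by a single simplex. Section~\ref{sec:basic} contains the exact
result, the upper bound and the matching construction. In Section~\ref{sec:ext} we show that orientable
pseudomanifolds obey a stronger bound. For simple $(d+1)$-polytopes and $2d\le s\le2^{\sqrt d}$, it gives the
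answer $\Theta(s/\sqrt d)$ to Klee's question. Finally, it was asked in~\cite[Section~4.1]{NR} whether the
connectivity of a simple cycle can exceed $d+1$, and by how much. We show that for each fixed $d\ge2$, the
largest connectivity on $n$ vertices is $\Theta(n)$.

\section{Preliminaries}
\subsection{Chains and Cycles}
Unless stated otherwise, $d\ge2$, and the coefficients belong to an arbitrary fixed field $\F$. Homology is reduced.

{\bf Chains:~~} A $d$-simplex is a set of $d+1$ vertices, and its {\em ridges} are its $(d-1)$-faces. Two distinct
$d$-simplices share at most one ridge. We write $\sigma+x$ and $\sigma-x$ for adding and deleting a vertex.
A chain $C$ is viewed either as a linear combination of oriented simplices, or as an alternating function on
tuples of vertices. The size of its support $\supp(C)$ is denoted by $|C|$. For a family $D$ of $d$-simplices,
$K(D)$ is the complex it generates, and $\beta(D)=\dim\tilde H_{d-1}(K(D))$.

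{\bf Cycles:~~} A nonzero $d$-cycle $Z$ is {\em simple} if every cycle supported on $\supp(Z)$ is a multiple of
$Z$. The cone over a chain $C$ with a new apex $v$ satisfies $\partial(v*C)=C-v*\partial C$. Hence a cycle whose
simplices all contain a common vertex is zero. A nonzero $(d-1)$-cycle has at least $d+1$ simplices, since each
of them has a different neighbour across each of its $d$ faces of codimension one.

\subsection{Facet Graphs and Their Separators}
The {\em facet graph} $G(Z)$ has vertex set $\supp(Z)$, two simplices being adjacent when they share a ridge.
We let $M(d,s)$ be the maximum number of components of $G(Z)-D$, over all simple $d$-cycles $Z$ over $\F$ and all
$D\subseteq\supp(Z)$ with $|D|\le s$. Our starting point is taken from~\cite[Section~5.1]{NR}; we recall the
short proof.

\begin{lemma}[\cite{NR}]\label{lm:NR}
Let $Z$ be a simple $d$-cycle, and suppose that $G(Z)-D$ has $m\ge2$ components. Let $Z_i$ be the restriction of
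$Z$ to the $i$-th component, and let $C_i=\partial Z_i$. Then the $C_i$ are cycles of $K(D)$ with disjoint supports,
and any $m-1$ of them are linearly independent in $\tilde H_{d-1}(K(D))$. Consequently,
$m\le\beta(D)+1$, \ $\sum_i|C_i|\le(d+1)|D|$, \ and $m\le|D|$.
\end{lemma}
\begin{proof}
A ridge lies in simplices of at most one component, so the supports are disjoint. If a ridge of the $i$-th
component is not in $K(D)$, then its coefficient in $C_i$ equals its coefficient in $\partial Z=0$. Suppose that a
nontrivial combination of $m-1$ of the $C_i$ equals $\partial Q$, with $Q$ supported on $D$. Then the same combination
of the $Z_i$, minus $Q$, is a nonzero cycle on $\supp(Z)$ missing a whole component, contrary to simplicity.
The consequences follow, as $K(D)$ has at most $(d+1)|D|$ ridges and $|C_i|\ge d+1$.
\end{proof}

\section{Tools}\label{sec:tools}
It is shown in~\cite[Lemma~3.1]{NR} that $\beta(D)=0$ whenever $|D|\le d$. Our first lemma says how slowly
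$\beta(D)$ grows past this point.

\begin{lemma}\label{lm:betti}
Let $D$ be a family of at most $3d/2$ simplices of dimension $d$. If $\beta(D)\ge1$, then
$|D|\ge d+1+\binom{\beta(D)}{2}$.
\end{lemma}

For $\sigma\in D$, call a face of $\sigma$ {\em free} if no other member of $D$ contains it. Let $\Gamma_\sigma$ be
the graph whose vertices are the $x\in\sigma$ with $\sigma-x$ free, and whose edges are the pairs $xy$ with
$\sigma-x-y$ free. Let $\kappa_\sigma$ be its number of components. Observe that:
\begin{itemize}
\item[$(*)$] If $x\in\sigma$ is not a vertex of $\Gamma_\sigma$, then some member of $D$ meets $\sigma$ exactly in
$\sigma-x$. If $x,y$ lie in different components of $\Gamma_\sigma$, then some member meets $\sigma$ exactly in
$\sigma-x-y$.
\end{itemize}

\begin{claim}\label{cl:local}
$\beta(D)\le\beta(D-\sigma)+\max(\kappa_\sigma-1,0)$. Moreover, if $\kappa_\sigma\ge2$, then
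$|D|\ge d+1+\binom{\kappa_\sigma-1}{2}$.
\end{claim}
\begin{proof}
The chains of $K(D)$ relative to $K(D-\sigma)$ are spanned by the free faces of $\sigma$. Orient the ridges as in
$\partial\sigma$. Then a relative $(d-1)$-chain is a function on the vertices of $\Gamma_\sigma$. It is a relative
cycle iff it is constant on each component, and a relative boundary iff it is constant. The first assertion now
follows from the exact sequence of the pair.

If $\Gamma_\sigma$ has $v$ vertices and $\kappa\ge2$ components, then at least $\binom{\kappa}{2}+v-\kappa$ pairs
lie in different components. The members given by $(*)$ are distinct, so
$|D|-1\ge(d+1-v)+\binom{\kappa}{2}+v-\kappa=d+\binom{\kappa-1}{2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:betti}]
Discarding a simplex with $\kappa_\sigma\le1$ does not decrease $\beta$, so we may assume that $\kappa_\sigma\ge2$
for all $\sigma\in D$. We shall find a vertex that is missed by exactly one member $\omega$ of $D$. This suffices:
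$K(D-\omega)$ is then a cone, so $\beta(D)\le\kappa_\omega-1$, and the second part of Claim~\ref{cl:local} applies.

For each $\sigma$, pick $a,b$ in different components of $\Gamma_\sigma$, and let $\sigma^-=\sigma-a-b$. By $(*)$,
some member of $D$ meets $\sigma$ in $\sigma^-$, and for each $x\in\sigma^-$ some member meets $\sigma$ in
$\sigma-x$, $\sigma-x-a$ or $\sigma-x-b$. Let $N(\sigma)$ consist of these $d$ members and of $\sigma$ itself.
Every member of $N(\sigma)$ has at most two vertices outside $\sigma$, and every vertex of $\sigma^-$ is missed by
exactly one member of $N(\sigma)$.

Fix $\sigma$, and consider any $\zeta\in D\setminus N(\sigma)$. Its existence forces $d\ge4$, and therefore
$|N(\sigma)\cap N(\zeta)|\ge2(d+1)-3d/2\ge4$. If $\zeta$ missed three vertices of $\sigma^-$, then some member of
$N(\sigma)\cap N(\zeta)$ would contain all three, which is impossible for a member of $N(\zeta)$. Thus $\zeta$ misses
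at most two vertices of $\sigma^-$. There are at most $d/2-1$ such $\zeta$, while $|\sigma^-|=d-1$. So some vertex
of $\sigma^-$ belongs to all of them, and this is the required vertex.
\end{proof}

For larger separators, we shall use the fact that most of the cycles $C_i$ are small. Small cycles
turn out to have very small fillings, regardless of the number of vertices.

\begin{lemma}\label{lm:fill}
Let $d\ge10$, and let $C$ be a $(d-1)$-cycle with $|C|\le d^2/20$. Then $C=\partial E$ for some $d$-chain $E$ in the
complete complex, with $|E|\le2|C|/d$.
\end{lemma}
\begin{proof}
By induction, it is enough to show that if $C\ne0$, then adding a multiple of the boundary of one $d$-simplex
reduces $|C|$ by at least $d/2$.

Fix $\tau=(x_1,\dots,x_d)$ with $C(\tau)\ne0$. For $y\notin\tau$, let $c(i,y)$ be the value of $C$ on the tuple
obtained by writing $y$ in place of $x_i$. The equation $\partial C=0$ at the face $\tau-x_i$ reads
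\begin{equation}\label{eq:sum}
\sum_{y\notin\tau}c(i,y)=-C(\tau).
\end{equation}
The equation at the face $\tau-x_i-x_j+y$ expresses $c(i,y)-c(j,y)$ as a signed sum of the values of $C$ on the
simplices $\tau-x_i-x_j+y+y'$ with $y'\notin\tau+y$. Each such simplex occurs in just two of these equations.
Hence $c(i,y)\ne c(j,y)$ for at most $2|C|$ pairs $(\{i,j\},y)$.

Let $c_y$ be a most frequent value of $c(\cdot,y)$, and let $b_y$ be the number of $i$ with $c(i,y)\ne c_y$. For a
given $y$, every index disagrees with at least $b_y$ others. So $\sum_y d\,b_y/2\le2|C|$, and $\sum_yb_y\le d/5$.
In particular, some $i$ has $c(i,y)=c_y$ for all $y$, and by~\eqref{eq:sum} there is a $y$ with $c_y\ne0$.

Orient $\alpha=\tau+y$ so that $\partial\alpha$ has value $1$ on $\tau$. It then has value $-1$ on each of the $d$
tuples that define $c(\cdot,y)$. Adding $c_y\,\partial\alpha$ to $C$ removes at least $d-b_y$ simplices from the
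support and introduces at most $b_y+1$. The net decrease is at least $3d/5-1\ge d/2$.
\end{proof}

We can now replace the components by single simplices, which need not belong to $Z$.

\begin{lemma}\label{lm:model}
Let $Z$ be a simple $d$-cycle, let $G(Z)-D$ have $m\ge2$ components, and suppose that $k:=8|D|/m\le d/10$.
Then there is a nonempty family $\A$ of at most $m$ $d$-simplices outside $D$, each with some of its ridges declared
{\em private}, and a bipartite graph $H$ between $\A$ and a subset of $D$, such that:
\begin{itemize}
\item[\rm(a)] Each $\alpha\in\A$ has at most $k-1$ non-private ridges. No ridge is private for two members of $\A$.
\item[\rm(b)] The ends of an edge $\alpha\delta$ of $H$ share a private ridge of $\alpha$. Different edges have
different ridges.
\item[\rm(c)] The degrees in $H$ are at least $d/4$ on the side of $\A$, and at least $d/k$ on the side of $D$.
\item[\rm(d)] A set of $d+2$ vertices contains at most $2k$ members of $\A$.
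\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:NR}, $k\ge8$, so $d\ge80$. Also $\sum_i|C_i|\le2d|D|$, so at least $m/2$ indices $i$ satisfy
$|C_i|\le kd/2\le d^2/20$. For each of them, Lemma~\ref{lm:fill} gives $C_i=\partial E_i$ with $|E_i|\le k$. As $C_i$
does not bound in $K(D)$, we can choose $\alpha_i\in\supp(E_i)\setminus D$. Declare a ridge of $\alpha_i$ private if
it lies in no other simplex of $E_i$. All but at most $k-1$ ridges are private, and the private ones belong to
$\supp(C_i)\subseteq K(D)$. Since the $C_i$ have disjoint supports and $2k<d$, the $\alpha_i$ are distinct, and their
family $\A$ satisfies (a).

If $h$ members of $\A$ lie in a set of $d+2$ vertices, their pairwise intersections are $\binom h2$ different
ridges. Each is non-private for one of its two simplices. Thus $\binom h2\le h(k-1)$, which gives (d).

For each private ridge of each $\alpha$, join $\alpha$ to one member of $D$ containing that ridge. This graph
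satisfies (b), and has at least $|\A|d/2$ edges. Repeatedly delete vertices that violate (c). The number of edges
lost is less than $|\A|d/4+|D|d/k=|\A|d/4+md/8\le|\A|d/2$. So a nonempty graph remains, and we restrict $\A$
to the surviving simplices.
\end{proof}

The last tool makes large examples out of small ones, by taking connected sums.

\begin{lemma}\label{lm:glue}
If $M(d,s_0)\ge m_0\ge3$, then $M(d,s)\ge s\,m_0/(6s_0)$ for all $s\ge s_0$.
\end{lemma}
\begin{proof}
For $i=1,2$, let $Z_i$ be a simple cycle such that $G(Z_i)-D_i$ has $m_i$ components. Relabel and rescale so that
the vertex sets of the two cycles meet exactly in a simplex $\sigma\notin D_1\cup D_2$, having coefficient $1$ in
both. Then $Z_1-Z_2$ is simple. Indeed, write a cycle on its support as $W_1+W_2$, with $W_i$ supported on
$\supp(Z_i)-\sigma$. The cycle $\partial W_1=-\partial W_2$ lives on the ridges of $\sigma$, so it equals
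$c\,\partial\sigma$ for some $c$. By simplicity, $W_1-c\sigma=-cZ_1$ and $W_2+c\sigma=cZ_2$.

Every component of $G(Z_i)-D_i$ that avoids $\sigma$ is a component of $G(Z_1-Z_2)-(D_1\cup D_2)$, giving at least
$m_1+m_2-2$ components. By induction, $M(d,s)\ge\lfloor s/s_0\rfloor(m_0-2)\ge s\,m_0/(6s_0)$.
\end{proof}

\section{Basic Results}\label{sec:basic}
\subsection{Small Separators}
\begin{theorem}\label{th:exact}
Let $Z$ be a simple $d$-cycle. If deleting $s\le3d/2$ vertices from $G(Z)$ leaves $m\ge2$ components, then
\[
s\ \ge\ d+1+\binom{m-1}{2}.
\]
\end{theorem}
\begin{proof}
Lemma~\ref{lm:NR} gives $\beta(D)\ge m-1$ for the deleted family $D$. Apply Lemma~\ref{lm:betti}.
\end{proof}

To see that this is tight, we use stacking, the classical way of creating components~\cite{klee}. Let
$2\le m\le d+1$. In the boundary of a $(d+1)$-simplex, replace $m$ of the facets by cones over their boundaries,
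with new apices. Each cone is a clique of size $d+1$ in the facet graph, and any two of these cliques are joined by
one edge. Delete the other $d+2-m$ facets, and one end of each of these $\binom m2$ edges. No clique loses more than
$d$ vertices. Thus $m$ components remain after $d+1+\binom{m-1}2$ deletions, and $M(d,s)$ is determined for
$s\le3d/2$.

For $d<s\le2d$, the largest $m$ with $d+1+\binom{m-1}2\le s$ satisfies $m\le d+1$ and $\binom m2\ge s-d$. At
$s=2d$ it is at least $3$. Together with Lemma~\ref{lm:glue}, this shows that over every field,
\begin{equation}\label{eq:stack}
M(d,s)\ge\sqrt{2(s-d)}\quad(d<s\le2d),\qquad\qquad M(d,s)\ge\frac{s}{9\sqrt d}\quad(s\ge2d).
\end{equation}
All these examples are boundaries of stacked polytopes.

\subsection{Separators of Arbitrary Size}
Recall that $t=t(d,s)$ is the least integer in $[1,d]$ with $(ed/t)^t\ge s$, or $d$ if there is none. The function
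$(ed/x)^x$ is increasing on $(0,d]$.

\begin{theorem}\label{th:upper}
Over every field, $M(d,s)\le64\,s\sqrt{t/d}$ for all $s>d$.
\end{theorem}
\begin{proof}
Suppose that $|D|\le s$ and that $G(Z)-D$ has $m>64s\sqrt{t/d}$ components. Since $m\le s$, we have $d>4096t$. In
particular $t<d$, and so $(ed/t)^t\ge s$. The number $k=8|D|/m$ satisfies $k^2<d/(64t)$, so Lemma~\ref{lm:model}
provides $\A$ and $H$. We show that $|\A|>s$ by counting walks in $H$.

Fix $B\in\A$, and let $\ell=4t$. Each step of a walk in $H$ drops one vertex of the current simplex and acquires
another. So within $\ell$ steps from $B$, the current simplex $\sigma$ has
$|\sigma\setminus B|=|B\setminus\sigma|\le\ell$. Call a walk of length $\ell$ from $B$ {\em outgoing} if each step
from $\A$ to $D$ drops a vertex of $B$, and each step from $D$ to $\A$ acquires a vertex outside $B$.

{\it First, there are many outgoing walks.} By (b), the edges at $\alpha\in\A$ drop different vertices, so at least
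$d/4-\ell\ge d/8$ of them may be used. A step from $\delta\in D$ that acquires $y$ ends at a subset of $\delta+y$.
By (d), at most $2k\ell\le d/(2k)$ edges at $\delta$ acquire a vertex of $B$, so at least $d/(2k)$ edges may be used.
Hence there are at least $(d^2/16k)^{2t}$ outgoing walks.

{\it Second, few of them have the same end.} Trace a walk backwards. The predecessor of $\alpha\in\A$ is determined,
by (b), by the acquired vertex, which lies in $\alpha\setminus B$. This leaves at most $\ell$ choices. The predecessor
of $\delta\in D$ lies in $\delta+y$ for some $y\in B\setminus\delta$, which leaves at most $2k\ell$ choices. So at
most $(2k\ell^2)^{2t}$ outgoing walks share an end. Therefore,
\[
s\ \ge\ m\ \ge\ |\A|\ \ge\ \left(\frac{d^2}{512\,k^2t^2}\right)^{2t}\ \ge\ \left(\frac{d}{8t}\right)^{2t}
\ >\ \left(\frac{ed}{t}\right)^{t}\ \ge\ s,
\]
a contradiction.
\end{proof}

The theorem also applies to $d$-hypercuts, that is, to the nonzero $d$-cocycles of minimal support in the complete
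complex.

\begin{corollary}
Let $d\ge1$ and $n\ge2d+4$. If deleting $s$ vertices from the facet graph of a $d$-hypercut on $n$ vertices leaves
$m\ge2$ components, then $m\le182\,s\sqrt{(d+1)/n}$.
\end{corollary}
\begin{proof}
By~\cite[Lemma~3.2]{NR}, this graph is isomorphic to the facet graph of a simple $d'$-cycle, where $d'=n-d-2\ge n/2$.
Here $d'<s\le\binom n{d+1}\le(2ed'/(d+1))^{d+1}$. If $x=d'/(4d+4)\ge1$, then $s\le(8ex)^{d+1}\le(ex)^{4d+4}$.
So $t(d',s)\le4d+4$ in any case, and Theorem~\ref{th:upper} gives the bound.
\end{proof}

\subsection{Tightness for Large Separators}
The bounds in~\eqref{eq:stack} and Theorem~\ref{th:upper} differ by a factor of order $\sqrt t$. This factor
cannot be removed from the upper bound.

\begin{theorem}\label{th:lower}
If $\F$ has characteristic $2$, then $M(d,s)\ge\frac1{4000}\,s\sqrt{t/d}$ for all $s\ge2d$.
\end{theorem}
\begin{proof}
For $t<1000$ this follows from~\eqref{eq:stack}. Otherwise, put $h=\lfloor t/16\rfloor$ and $P=122\sqrt{d/h}$.
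Then $t/17\le h\le d/16$ and $h\ge62$, so that $d>2P$. We shall construct a simple cycle in which $s_0$ deletions
leave at least $m_0\ge3$ components, where $s_0\le s$ and $s_0\le Pm_0$. Lemma~\ref{lm:glue} then gives
$M(d,s)\ge s/(6P)$, which is enough.

{\it The first step} is a random choice of two families $\A$ and $D$ of $d$-simplices, in the spirit of
Lemma~\ref{lm:model}. The family $D$ must cover the ridges of $\A$ while having density $O(1/h)$, much like an
economical Tur\'an system (cf.~\cite{pikh}).

Split a set $V$ of $d+1+2h$ vertices into parts $X_1,X_2$, whose sizes $n_1,n_2$ differ by at most one. The
$d$-simplices on $V$ are the complements of the $2h$-sets $A\subseteq V$; write $A_i=A\cap X_i$. Let $q$ be a prime
power with $\sqrt{dh}\le q\le2\sqrt{dh}$, and note that $q\ge4h$. Make the following choices independently. Give
each $x\in V$ a uniformly random vector $\phi(x)\in\F_q^{2h}$. For $i=1,2$, {\em mark} each $(h-1)$-subset of $X_i$
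with probability $1/h$. Call $A$ a {\em circuit} if its vectors are linearly dependent, while those of every proper
subset are independent. Define:
\begin{itemize}
\item $V\setminus A\in D$ if one of $A_1,A_2$ is marked (so the other has size $h+1$);
\item $V\setminus A\in\A$ if $|A_1|=|A_2|=h$, each $A_i$ contains exactly one marked set, and $A$ is a circuit.
\end{itemize}
These families are disjoint. Call a ridge {\em clean} if it lies in exactly one member of $\A$ and in exactly one
member of $D$. Give each member of $D$ weight $1$, and each member of $\A$ a weight equal to its number of
non-clean ridges.

Let $W=\binom{n_1}h\binom{n_2}h$. Both $\binom{n_1}{h+1}\binom{n_2}{h-1}$ and $\binom{n_1}{h-1}\binom{n_2}{h+1}$ are
at most $W$, so $\E|D|\le2W/h$. An $h$-subset of $X_i$ contains exactly one marked set with probability
$(1-1/h)^{h-1}\ge1/e$. The first $2h-1$ vectors of $A$ are independent with probability at least
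$1-\sum_{j\ge2}q^{-j}\ge1/2$. Given this, the last one completes a circuit with probability
$(q-1)^{2h-1}/q^{2h}\ge1/(2q)$. Hence $\E|\A|\ge W/(4e^2q)>W/(30q)$.

The ridges of $\alpha=V\setminus A\in\A$ are the complements of the sets $A+w$, $w\in\alpha$. If $w\in X_1$, say,
then the only subset of $A+w$ defining a member of $D$ consists of $A_1+w$ and the marked subset of $A_2$.
If $\phi(w)$ is outside the hyperplane spanned by $\phi(A)$, then $A$ is the only circuit in $A+w$, and so the ridge
is clean. Given that $\alpha\in\A$, its expected weight is therefore at most $(d+1)/q$. Altogether, the expected total
weight is less than
\[
\left(\frac{60q}{h}+\frac{d+1}{q}\right)\E|\A|\ \le\ P\cdot\E|\A| .
\]

Fix an outcome of total weight less than $P|\A|$. Join $\alpha\in\A$ to $\delta\in D$ when they share a clean ridge.
Some connected component $\A_0\cup D_0$ of this graph has weight $s_0<Pm_0$, where $m_0=|\A_0|$. A member of $\A_0$
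together with its neighbours has weight $d+1>2P$, so $m_0\ge3$. In particular, every member of $\A_0$ has a clean
ridge. Finally, since $|V|\le2d$, $ed/h\ge36$ and $6h<t$,
\[
s_0\ \le\ (d+1)\binom{|V|}{2h}\ \le\ \left(\frac{ed}h\right)^{3h}\ \le\ \left(\frac{ed}{6h}\right)^{6h}\ <\ s .
\]

{\it The second step} turns $\A_0\cup D_0$ into a simple cycle. Here the characteristic is used, as it allows us to
ignore orientations. Take new vertices $v$ and $v_\alpha$, $\alpha\in\A_0$, and put
\[
Y=\sum_{\delta\in D_0}\delta+\sum_{\alpha\in\A_0}v_\alpha*\partial\alpha,\qquad\qquad Z=Y+v*\partial Y .
\]
Then $Z$ is a cycle. The chain $\partial Y=\sum\partial\delta+\sum\partial\alpha$ vanishes on the clean ridges of
the members of $\A_0$, and on the ridges containing some $v_\alpha$. Hence each of these ridges lies in exactly two
simplices of $Z$, and any cycle $Z'$ supported on $\supp(Z)$ has equal coefficients on the two. These ridges connect
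all of $\supp(Y)$, so $Z'$ has a constant coefficient $c$ on $\supp(Y)$. All simplices of the cycle $Z'-cZ$ contain
$v$, so $Z'=cZ$. Thus $Z$ is simple.

Delete from $G(Z)$ the members of $D_0$, and the simplices $v_\alpha*\tau$ with $\tau$ a non-clean ridge of
$\alpha\in\A_0$. These are $s_0$ deletions. For each $\alpha\in\A_0$, the surviving simplices containing $v_\alpha$
form a nonempty clique with no other surviving neighbours. This gives at least $m_0$ components.
\end{proof}

\begin{corollary}\label{cor:main}
There are absolute constants $c,C>0$ such that for all $d\ge2$ and $s>d$,
\[
c\,\sqrt{s(s-d)\,t/d}\ \le\ M(d,s)\ \le\ C\,\sqrt{s(s-d)\,t/d}\,,
\]
where the upper bound holds over every field, and the lower bound in characteristic $2$.
\end{corollary}
\begin{proof}
For $s\le2d$ we have $t=1$, and the square root is of order $\sqrt{s-d}$. For $s\ge3d/2$ it is of order
$s\sqrt{t/d}$. Use Theorems~\ref{th:exact} and~\ref{th:upper} for the upper bound, and~\eqref{eq:stack} and
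Theorem~\ref{th:lower} for the lower bound.
\end{proof}

Over an arbitrary field, \eqref{eq:stack} gives the same order of magnitude when $s\le d^{O(1)}$. So does
Lemma~\ref{lm:glue} when $s\ge2^d$, since the facet graph of the $(d+1)$-dimensional cross-polytope is a cube, and
hence $M(d,2^d)=2^d$~\cite{NR}. We do not know the order of $M(d,s)$ for all the intermediate $s$ when the
characteristic is not $2$.

\section{Extensions and Refinements}\label{sec:ext}
\subsection{Orientable Pseudomanifolds and Simple Polytopes}
By an {\em orientable $d$-pseudomanifold} we mean a simple real $d$-cycle with coefficients $\pm1$, in which every
ridge lies in exactly two simplices. Triangulations of closed connected orientable manifolds are examples. For
these cycles the factor $\sqrt t$ disappears, as long as $s\le2^{\sqrt d}$.

\begin{theorem}\label{th:orient}
If deleting $s$ vertices from the facet graph of an orientable $d$-pseudomanifold $Z$ leaves $m\ge2$ components,
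then
\[
m\ \le\ C\,s\left(\frac1{\sqrt d}+\frac{\log s}{d}\right)
\]
for an absolute constant $C$.
\end{theorem}
\begin{proof}
Let $D$ be the deleted family, and $k=8s/m$. We may assume that $k\le d/10$. Take $\A$ and $H$ as constructed in the
proof of Lemma~\ref{lm:model}. A private ridge of $\alpha_i$ belongs to $\supp(C_i)$, so it lies in one simplex of
the $i$-th component and in one simplex $\delta\in D$. Its coefficient in $C_i=\partial E_i$ is $\pm1$. Thus the
coefficient $\varepsilon_{\alpha_i}$ of $\alpha_i$ in $E_i$ is $\pm1$, and this ridge cancels in
$\partial(\varepsilon_{\alpha_i}\alpha_i+Z(\delta)\,\delta)$.

Fix $B\in\A$, and let $\A_j$ consist of the members of $\A$ within distance $j$ from $B$ in $H$. As $|\A|\le s$,
some even $j\le2\log_2s$ has $|\A_{j+2}|\le2|\A_j|$. Put $a=|\A_j|$ and $\ell=j+1$, and let $D'$ be the set of
neighbours of $\A_j$ in $H$. By (b) and (c), $|D'|\,d/k\le(d+1)\cdot2a$, so $|D'|\le4ka$. Every member of
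$\A_j\cup D'$ has at most $\ell$ vertices outside $B$. Let $f=\sum_{\alpha\in\A_j}\varepsilon_\alpha\alpha$, and let
$g$ be the restriction of $Z$ to $D'$.

Identify the real chains of the complete complex with the exterior algebra on the vertices, the simplices forming an
orthonormal basis. Let $\partial_B$ be the part of $\partial$ that deletes vertices of $B$. It is the contraction
with $\sum_{x\in B}x$, and its adjoint $\partial_B^*$ is the wedge product with this vector. We use the standard
identity $\partial_B^*\partial_B+\partial_B\partial_B^*=(d+1)I$. Since $\langle f,g\rangle=0$, it yields
\begin{equation}\label{eq:hodge}
-\langle\partial_Bf,\partial_Bg\rangle=\langle\partial_B^*f,\partial_B^*g\rangle
\le\|\partial_B^*f\|\cdot\|\partial_B^*g\| .
\end{equation}

The same identity gives $\|\partial_B^*g\|^2\le(d+1)|D'|\le8dka$. A ridge contained in $h\ge2$ members of $\A_j$ is
non-private for at least $h/2$ of them, so by (a) such ridges account for at most $2ka$ incidences. Hence
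$\|\partial_Bf\|^2\ge(d+1-\ell-2k)a$, that is, $\|\partial_B^*f\|^2\le(\ell+2k)a$.

The left side of~\eqref{eq:hodge} is a sum of terms $\pm1$, one for each pair $\alpha\in\A_j$, $\delta\in D'$ that
share a ridge and have their symmetric difference inside $B$. The term is $+1$ if the ridge is private for $\alpha$.
There are at most $2ka$ other terms, since a ridge lies in at most two members of $D$. At least $ad/4$ edges of $H$
join $\A_j$ to $D'$, and by (b) all but $\ell a+\ell|D'|$ of them give a term. Thus
\[
d/4-\ell-4k\ell-2k\ \le\ \sqrt{8dk(\ell+2k)} .
\]
With $u=k(\ell+2k)$, this implies $d/4-5u\le\sqrt{8du}$, and so $u>d/200$. Therefore $k\ell>d/400$ or $k^2>d/800$.
As $m=8s/k$ and $\ell=O(\log s)$, the theorem follows.
\end{proof}

The graph of a simple $(d+1)$-polytope is the facet graph of the boundary of its polar. Since the examples
in~\eqref{eq:stack} are polytopal, we obtain:

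\begin{corollary}
For $2d\le s\le2^{\sqrt d}$, the maximum number of components left after deleting at most $s$ vertices from the
graph of a simple $(d+1)$-polytope is $\Theta(s/\sqrt d)$, with absolute constants.
\end{corollary}

\subsection{Simple Cycles of High Connectivity}
We close with the question of~\cite{NR} on how well connected a simple cycle can be. On $n$ vertices, the degrees in
a facet graph are at most $(d+1)(n-d-1)$. For fixed $d\ge2$, this trivial bound has the right order.

\begin{theorem}
For every field, every $d\ge2$ and every $r\ge1$, there is a simple $d$-cycle on $16r+2d+4$ vertices whose facet
graph is $2r$-connected.
\end{theorem}
\begin{proof}
First let $d=2$. Take vertices $u_j,a_j,b_j,v_j$ for $j\in\mathbb Z_{4r+2}$. For $x\in\mathbb Z_{4r+2}$, let $Q_x$ be
the oriented polygon that goes from each $u_j$ to $u_{j+1}$, through $a_j$ if $x\in\{j+1,\dots,j+2r\}$, and through
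$b_j$ otherwise. Put $Z=\sum_x(-1)^x\,v_x*Q_x$.

Each edge at $v_x$ lies in two triangles, so a cycle on $\supp(Z)$ must have the form $\sum_xc_x\,v_x*Q_x$. Such a
chain is a cycle iff $\sum_xc_xQ_x=0$, that is, iff the $c_x$ sum to zero on all cyclic intervals of lengths $2r$ and
$2r+2$. This is equivalent to $c_{x+1}=-c_x$ for all $x$. Hence $Z$ is a simple cycle.

Delete fewer than $2r$ triangles, and call a cone $v_x*Q_x$ intact if it has lost none. An intact cone is connected
in $G(Z)$. Any two intact cones share an edge, because each $Q_x$ passes through more than half of the $b_j$. Every
triangle of $Z$ has an edge lying on at least $2r$ of the polygons, and hence on an intact cone. So the remaining
graph is connected.

To raise the dimension by one, replace $Z$ by its suspension $p*Z-p'*Z$, with two new vertices $p,p'$. A chain
$p*W-p'*W'$ is a cycle iff $W=W'$ and $\partial W=0$, so the suspension is simple. Its facet graph consists of two
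copies of $G(Z)$ joined by a perfect matching, and is again $2r$-connected.
\end{proof}

\end{document}
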